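\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\SPV}{\textsc{SimultaneousPluralityVeto}}
\newcommand{\elec}{\mathcal{E}}
\newcommand{\plu}{\mathsf{plu}}
\newcommand{\veto}{\mathsf{veto}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\cost}{\mathsf{cost}}

\title{Counting Vetoes: A Short Analysis of a Practical\\ Voting Rule with Optimal Metric Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kizilkaya and Kempe introduced the voting rule \SPV{} and showed that it has metric distortion 3, returns a convex set of tied winners, and satisfies anonymity, neutrality, resolvability, monotonicity, three majority criteria, and reversal symmetry. Most of their proof is devoted to monotonicity and resolvability, each of which is established by a nested induction that follows two executions of the rule through time.

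We give a short, self-contained proof of the entire theorem. It rests on one identity: the total time that voters spend opposing a set of candidates equals the plurality score of that set. We apply this identity to the rivals of a winner who last at least as long after the winner is promoted as they did before. This yields monotonicity and resolvability together, with no induction and no comparison of intermediate weights.
\end{abstract}

\section{Introduction}

A voting rule turns the rankings of a group into a decision, and there are two common ways to judge how well it does so. The classical one is to check axioms; for instance, a winner should not be harmed by receiving more support. The more recent one is to assume that the rankings arise from distances in an unknown metric space, and to ask how far the winner's total distance to the voters can be from the minimum. The worst-case ratio is the rule's \emph{distortion}. No deterministic rule has distortion below 3 \cite{ABP}, and this bound can be attained \cite{GHS,KK22}.

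Kizilkaya and Kempe \cite{KK23} showed that a single natural rule does well by both standards. Under \SPV, each candidate is given his\footnote{As in \cite{KK23}, voters are ``she'' and candidates are ``he.''} number of first-place votes as a weight. For one unit of time, all voters wear down the weights of the remaining candidates they like least, and the candidates who survive are the winners. The main theorem of \cite{KK23} states that this rule has distortion 3 and satisfies eight standard axioms.

The difficult axioms are \textbf{Monotonicity} and \textbf{Resolvability}, which describe what happens when a winner gains support. One might hope that he then simply faces less opposition. The following election, taken from \cite{KK23}, shows that this need not be so.

\begin{example}\label{ex:more}
Two voters have the rankings $a \succ_1 b \succ_1 c$ and $c \succ_2 b \succ_2 a$. Voter 1 opposes $c$ throughout, voter 2 opposes $a$ throughout, and all three candidates win. Now add a voter with the ranking $b \succ_3 a \succ_3 c$. The weight of $c$ runs out at time $1/2$, and voter 1 turns on $b$, whom nobody had opposed before.
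\end{example}

Thus, helping a winner speeds up the elimination of his rivals, which in turn frees voters to oppose him. The proof in \cite{KK23} follows these effects step by step. For each of the two axioms, it uses an induction over elimination times, with an inner induction over the eliminations within one instant, and compares the weights, surviving candidates and opposing coalitions of two executions.\footnote{In the arXiv version of \cite{KK23}, the inductions assert that the voters opposing the promoted winner form a subset of those who opposed him originally (for monotonicity), or are no more numerous (for resolvability). Example~\ref{ex:more} contradicts the second assertion at time $1/2$. The first fails for the rankings $a \succ_1 b$ and $b \succ_2 a$ when voter 2 moves $a$ up. The theorem is nevertheless true, and our proof uses neither assertion.}

\subsubsection*{Our Main Contribution}

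We prove the full theorem (Theorem~\ref{thm:main}) by counting. Every candidate ends with weight 0, so the total time spent opposing any set of candidates is known in advance: it is the plurality score of the set.

The new idea is the choice of the set. Promote a winner $w$, and let $S$ consist of those rivals whose weight lasts at least as long as it did before. A voter who opposed a member of $S$ at some moment still opposes a member of $S$ at that moment. But $S$ has gained no first-place votes, so there is no room for any further opposition to $S$. Every rival whose weight lasts until the end belongs to $S$. Therefore, at the end, an original voter cannot be opposing a candidate she prefers to $w$, and a new voter can only be opposing $w$ himself. The first statement gives \textbf{Monotonicity}, and the second gives \textbf{Resolvability}.

This argument (Lemma~\ref{lem:promotion}) replaces both nested inductions and their two auxiliary propositions. The remaining claims take a few lines each. We assume no result from the literature; in particular, we need neither the veto core nor Hall's theorem.

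\subsubsection*{Related Work}

The rule, the theorem, and the matching that records who opposed whom are due to Kizilkaya and Kempe \cite{KK23}, whose proof is the only earlier proof of the full theorem that we know of. The rule combines \textsc{PluralityVeto} \cite{KK22} with the veto by consumption rule of Ianovski and Kondratev \cite{IK}. Peters \cite{Peters} relates these rules to Phragm\'en's method and to the probabilistic serial mechanism. Describing the process only through the candidates of positive weight, as we do, is standard; see \cite{KK22} and the recent work of Ye \cite{Ye}. Axioms for neighboring rules are studied by Kondratev and Ianovski \cite{KI}, who work with uniform weights, and by Rossi \cite{Rossi}, who perturbs the weights to address Pareto dominated winners. We have not compared our argument with the proofs in these last two papers.

We claim no novelty for the easier parts of the theorem. The distortion calculation is the known one for matchings \cite{MW,Kempe,GHS}, the convexity argument is essentially that of \cite{KK23}, and reversal symmetry uses the same two inequalities between plurality and veto scores as \cite{KK23}, one of which goes back to \cite{GHS}.

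Our counting argument has relatives in matching theory. Bogomolnaia and Moulin \cite{BM} compare exhaustion times in two executions to analyze incentives under probabilistic serial. Showing that one set contains another and then counting to obtain equality is the pattern of the decomposition lemma for stable matchings \cite{GS}, and of the analysis of market-clearing cutoffs by Azevedo and Leshno \cite{AL}.

\section{Preliminaries}

An \emph{election} $\elec$ consists of a set $V$ of $n \geq 1$ voters, a set $C$ of $m \geq 2$ candidates,\footnote{With one candidate, no rule satisfies reversal symmetry, and the other claims are trivial.} and a strict ranking $\succ_v$ of $C$ for each voter $v$. We write $a \succeq_v b$ if $a \succ_v b$ or $a = b$, and $\tp(v)$ for the first choice of $v$. The numbers of voters ranking $c$ first and last are $\plu(c)$ and $\veto(c)$, respectively. For $S \subseteq C$, let $\plu(S) = \sum_{c \in S} \plu(c)$.

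\subsection{Metric Distortion and Convexity}

Suppose that voters and candidates are placed in a (pseudo-)metric space. Its metric $d$ is \emph{consistent} with $\elec$ if $a \succ_v b$ implies $d(v,a) \leq d(v,b)$. Let $\cost(c) = \sum_{v \in V} d(v,c)$. A candidate $w$ has \emph{distortion at most 3} if $\cost(w) \leq 3\,\cost(o)$ for every candidate $o$ and every consistent metric.

Following \cite{KK23}, a set $A \subseteq C$ is \emph{convex} if no candidate outside $A$ lies in the interior of the convex hull of $A$. This refers to spaces in which \emph{convexity is defined}. We spell out what the proof in \cite{KK23} uses about such spaces: balls are convex, and the interior of a closed ball is the open ball of the same radius. Every non-trivial normed space qualifies.\footnote{Some such link between the metric and convexity is necessary. On the real line with the metric $\min(1,|x-y|)$, distant voters are consistent with all rankings, so a loser could be placed between two winners.}

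\subsection{\SPV}

Each candidate $c$ has initial weight $\plu(c)$, and nobody is eliminated initially. At every time $t \in [0,1)$, all voters do the following in parallel:
\begin{enumerate}
\item While the voter's lowest-ranked uneliminated candidate has weight 0, she eliminates him.
\item She then \emph{opposes} her lowest-ranked uneliminated candidate, reducing his weight at rate 1.
\end{enumerate}
The output is the set $W$ of candidates who are never eliminated. Note that a candidate of weight 0 stays in the race until some voter reaches him, and that no eliminations take place at time 1.

A \emph{plurality matching} is a non-negative matrix $M$, indexed by $V \times C$, in which every row sums to 1 and the column of each candidate $c$ sums to $\plu(c)$. The \emph{winners tied at $M$} are the candidates $w$ such that $w \succeq_v c$ whenever $M(v,c) > 0$.

\section{Accounting for Vetoes}\label{sec:accounting}

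In this section, we record the two facts about the rule that the proof will use.

The total weight at time $t$ is $n(1-t)$. Hence, some weight is positive at every time $t<1$, and all weights are 0 at time 1. Let $\tau(c) \in [0,1]$ be the first time at which $c$ has weight 0; this may be earlier than his elimination.

\begin{definition}[Targets]
The \emph{target} $b_v(t)$ of voter $v$ at time $t \in [0,1)$ is her lowest-ranked candidate among those of positive weight, i.e., among $\{c \mid \tau(c) > t\}$. For $S \subseteq C$, the \emph{opposition to $S$} is
\[
X(S) = \{(v,t) \in V \times [0,1) \mid b_v(t) \in S\}.
\]
\end{definition}

The set of candidates with positive weight only shrinks. Thus, $[0,1)$ splits into at most $m$ intervals of the form $[s,s')$ on which all targets are constant, and a voter's target only moves up her ranking. Let $\ell_v$ be the target of $v$ in the last interval, and note that $\tau(\ell_v) = 1$. The set $X(S)$ is a finite union of segments $\{v\} \times [s,s')$, and we write $|X(S)|$ for its total length.

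\begin{lemma}\label{lem:facts}
In every election and for every $S \subseteq C$,
\begin{gather}
W = \{c \mid c \succeq_v b_v(t) \text{ for all } v,t\} = \{c \mid c \succeq_v \ell_v \text{ for all } v\}, \label{eq:win}\\
|X(S)| = \plu(S). \label{eq:count}
\end{gather}
In particular, every candidate $c$ with $\tau(c) = 1$ wins, and $W \neq \emptyset$.
\end{lemma}

\begin{proof}
Only candidates of weight 0 are ever eliminated. So at time $t$, voter $v$ eliminates whoever remains below $b_v(t)$ in her ranking, and then opposes $b_v(t)$. This gives~\eqref{eq:win}, where the second equality holds because targets only move up. The weight of $S$ falls from $\plu(S)$ to 0, and each voter reduces it at rate 1 exactly while her target is in $S$. This gives~\eqref{eq:count}. Finally, a candidate with $\tau(c)=1$, such as any $\ell_v$, has positive weight at all times before 1 and cannot be eliminated.
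\end{proof}

\section{Axiomatic Properties of \SPV}

We now state and prove the main theorem of \cite{KK23}. It involves the following axioms.

\begin{itemize}
\item \textbf{Anonymity} and \textbf{Neutrality}: renaming the voters does not change the winners, and renaming the candidates renames the winners accordingly.
\item \textbf{Resolvability}: if $w$ wins, then after adding any one voter who ranks $w$ first, $w$ is the only winner.
\item \textbf{Monotonicity}: if $w$ wins, then he also wins after a voter moves him up in her ranking.
\item \textbf{Mutual Majority}: if more than half of the voters rank every member of a non-empty set $S$ above every other candidate, then all winners are in $S$. The cases $|S| = 1$ and $|S| = m-1$ are \textbf{Majority} and \textbf{Majority Loser}.
\item \textbf{Reversal Symmetry}: if $w$ is the only winner, then he loses when all rankings are reversed.
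\end{itemize}

\begin{theorem}[Kizilkaya and Kempe \cite{KK23}]\label{thm:main}
The output $W$ of \SPV{} is non-empty and is the set of winners tied at a plurality matching. Each member of $W$ has distortion at most 3, and $W$ is convex in every consistent metric space in which convexity is defined. The rule satisfies Anonymity, Neutrality, Resolvability, Monotonicity, Majority, Majority Loser, Mutual Majority, and Reversal Symmetry.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

Lemma~\ref{lem:facts} shows that $W \neq \emptyset$. Anonymity and Neutrality hold because the rule never refers to names. We divide the other claims among four lemmas, the first three of which concern a single execution.

\begin{lemma}
$W$ is the set of winners tied at a plurality matching, its members have distortion at most 3, and it is convex.
\end{lemma}

\begin{proof}
Let $M(v,c)$ be the length of time for which $c$ is the target of $v$. By~\eqref{eq:count}, $M$ is a plurality matching. Every target is held for a positive length of time, so by~\eqref{eq:win}, $W$ is the set of winners tied at $M$. For any consistent metric, $w \in W$ and $o \in C$, we therefore have
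\begin{align*}
\cost(w) &\leq \sum_{v,c} M(v,c)\, d(v,c)
 \leq \sum_{v,c} M(v,c) \bigl(d(v,o) + d(o,c)\bigr) \\
 &= \cost(o) + \sum_{u \in V} d(o,\tp(u)) \leq 3\,\cost(o).
\end{align*}
The last step uses $d(o,\tp(u)) \leq d(o,u) + d(u,\tp(u)) \leq 2\,d(u,o)$.

For convexity, let $c \notin W$. By~\eqref{eq:win}, some voter $v$ ranks $c$ below $\ell_v$, and hence below all winners. The closed ball of radius $d(v,c)$ around $v$ then contains $W$, and so contains the convex hull of $W$. As $c$ is not in the interior of this ball, he is not in the interior of the hull.
\end{proof}

\begin{lemma}
The rule satisfies Mutual Majority, and hence Majority and Majority Loser.
\end{lemma}

\begin{proof}
Suppose that the voters in a set $T$ rank all of $S$ above all other candidates, and that some $w \notin S$ wins. By~\eqref{eq:win}, their targets are never above $w$, so they are never in $S$. By~\eqref{eq:count}, $|T| \leq \plu(C \setminus S) \leq n - |T|$. Thus, $T$ is not a strict majority.
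\end{proof}

\begin{lemma}
The rule satisfies Reversal Symmetry.
\end{lemma}

\begin{proof}
By~\eqref{eq:win}, a winner $w$ is at all times the target of every voter who ranks him last. So~\eqref{eq:count} gives $\veto(w) \leq \plu(w)$. If $w$ is the only winner, then he is the only candidate with $\tau(w) = 1$. It follows that $\plu(w) > 0$, and that $\ell_v = w$ for all $v$. A voter who ranks $w$ first then contributes an additional segment to $X(\{w\})$, so $\veto(w) < \plu(w)$. Reversing the rankings exchanges these two scores, after which $w$ violates the inequality that all winners satisfy.
\end{proof}

The last two axioms are special cases of one statement, which is the core of our proof.

\begin{definition}[Promotion]
An election $\elec'$ is a \emph{promotion} of $w$ in $\elec$ if it is obtained by moving $w$ up in zero or more rankings, preserving the order of the other candidates, and adding zero or more voters who rank $w$ first. Primed symbols refer to $\elec'$.
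\end{definition}

\begin{lemma}\label{lem:promotion}
Let $w \in W$, and let $\elec'$ be a promotion of $w$. Then $w \in W'$. If at least one voter was added, then $W' = \{w\}$. In particular, the rule satisfies Monotonicity and Resolvability.
\end{lemma}

\begin{proof}
Let
\[
S = \{c \neq w \mid \tau'(c) \geq \tau(c)\}.
\]
We first show that
\begin{equation}\label{eq:key}
(v,t) \in X(S) \quad\Longrightarrow\quad (v,t) \in X'(S) \ \text{ and } \ w \succ'_v b'_v(t).
\end{equation}
Write $c = b_v(t) \in S$ and $c' = b'_v(t)$. Since $w$ wins and $c \neq w$, \eqref{eq:win} gives $w \succ_v c$, and hence $w \succ'_v c$. Since $\tau'(c) \geq \tau(c) > t$, candidate $c$ has positive weight at time $t$ in $\elec'$, so $c \succeq'_v c'$. Thus, $w \succ'_v c'$. If $c' = c$, then $c' \in S$. Otherwise, $c'$ is below $c$ in the original ranking as well, because neither of them is $w$. As $c$ was the target of $v$, this means that $\tau(c') \leq t < \tau'(c')$, and again $c' \in S$. This proves~\eqref{eq:key}.

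No candidate in $S$ has gained a first-place vote. So by~\eqref{eq:count},
\[
|X'(S)| = \plu'(S) \leq \plu(S) = |X(S)|.
\]
Since $X(S) \subseteq X'(S)$, the difference $X'(S) \setminus X(S)$ has length 0. It is a finite union of half-open segments, so it is empty, i.e., $X'(S) = X(S)$.

Now let $v$ be any voter of $\elec'$ whose last target $\ell'_v$ is not $w$. Then $\ell'_v \in S$, because $\tau'(\ell'_v) = 1$. For $t$ in the last interval of $\elec'$, we get $(v,t) \in X'(S) = X(S)$. Hence, $v$ is one of the original voters, and $w \succ'_v \ell'_v$ by~\eqref{eq:key}.

Consequently, $w \succeq'_v \ell'_v$ for every voter of $\elec'$, and $w \in W'$ by~\eqref{eq:win}. Moreover, the last target of any added voter is $w$, her first choice. If there is such a voter, then~\eqref{eq:win} excludes every other candidate from $W'$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

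\section{Conclusion and Future Directions}

We derived all the guarantees in the main theorem of \cite{KK23} from a description of the winners and one counting identity. The two executions in Lemma~\ref{lem:promotion} may eliminate candidates in different orders, but the proof never needs to know these orders.

The proof of monotonicity uses very little about plurality scores: only that the initial weights sum to $n$, and that moving $w$ up increases no rival's initial weight. It therefore applies unchanged when the initial weights come from any non-negative, non-increasing positional scoring vector normalized to sum to 1, such as $k$-approval or Borda. Our proof of resolvability is more specific, since it needs the new voter to give all of her support to $w$. It would be interesting to determine for which other initial weights every choice of such a voter resolves a tie.

\begin{thebibliography}{99}
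\small

\bibitem{ABP} E.~Anshelevich, O.~Bhardwaj, and J.~Postl. Approximating optimal social choice under metric preferences. In \emph{Proc.\ AAAI}, 2015.

\bibitem{AL} E.~M. Azevedo and J.~D. Leshno. A supply and demand framework for two-sided matching markets. \emph{Journal of Political Economy}, 124(5), 2016.

\bibitem{BM} A.~Bogomolnaia and H.~Moulin. A new solution to the random assignment problem. \emph{Journal of Economic Theory}, 100(2), 2001.

\bibitem{GS} D.~Gale and M.~Sotomayor. Some remarks on the stable matching problem. \emph{Discrete Applied Mathematics}, 11(3), 1985.

\bibitem{GHS} V.~Gkatzelis, D.~Halpern, and N.~Shah. Resolving the optimal metric distortion conjecture. In \emph{Proc.\ FOCS}, 2020.

\bibitem{IK} E.~Ianovski and A.~Y. Kondratev. Computing the proportional veto core. In \emph{Proc.\ AAAI}, 2021. Expanded version: arXiv:2003.09153.

\bibitem{Kempe} D.~Kempe. An analysis framework for metric voting based on LP duality. In \emph{Proc.\ AAAI}, 2020.

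\bibitem{KK22} F.~E. Kizilkaya and D.~Kempe. Plurality Veto: A simple voting rule achieving optimal metric distortion. In \emph{Proc.\ IJCAI}, 2022. arXiv:2206.07098.

\bibitem{KK23} F.~E. Kizilkaya and D.~Kempe. Generalized veto core and a practical voting rule with optimal metric distortion. In \emph{Proc.\ EC}, 2023. arXiv:2305.19632.

\bibitem{KI} A.~Y. Kondratev and E.~Ianovski. Veto core consistent preference aggregation. In \emph{Proc.\ AAMAS}, 2024.

\bibitem{MW} K.~Munagala and K.~Wang. Improved metric distortion for deterministic social choice rules. In \emph{Proc.\ EC}, 2019.

\bibitem{Peters} J.~Peters. A note on rules achieving optimal metric distortion. arXiv:2305.08667, 2023.

\bibitem{Rossi} M.~A. Rossi. Regularizing the veto core. arXiv:2610.26535, 2026.

\bibitem{Ye} Q.~Ye. Half veto, half maximal lottery, five-halves distortion. arXiv:2608.21202, 2026.

\end{thebibliography}

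\end{document}
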